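# Frobenius amplitude of nef vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapura bounded the Frobenius amplitude of a tensor product of arithmetically nef vector bundles in characteristic zero by $\sum(\operatorname{rk}E_i-1)+\sum\alpha(E_i)$, where $\alpha$ is the amplitude. We replace "arithmetically nef" by "nef" and the second sum by a minimum. This follows from a finer bound that depends only on intersection numbers. We also show that the amplitude and Frobenius amplitude of a nef line bundle are equal, compute them numerically, and prove an Akizuki–Nakano–Le Potier vanishing theorem for all nef bundles.

## 1. Introduction

Let $X$ be a smooth projective variety of dimension $n$ over a field $k$ of characteristic zero. The invariants below do not change under field extension, so we take $k$ algebraically closed. Subvarieties are closed and integral, and $\mathbb P(E)$ parametrizes rank one quotients.

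The *amplitude* $\alpha(E)$ of a vector bundle $E$ is the least $q\ge0$ such that, for every coherent sheaf $\mathcal F$,
$$H^j(X,S^NE\otimes\mathcal F)=0\qquad(j>q,\ N\gg0).$$
In characteristic $p$, the *Frobenius amplitude* $\phi(E)$ is defined in the same way, with the Frobenius pullbacks $E^{(p^N)}$ in place of $S^NE$. In both definitions it suffices to test the powers of one ample line bundle.

In characteristic zero, $\phi(E)\le q$ means that $(X,E)$ has a model over $S=\operatorname{Spec}A$, with $A\subset k$ finitely generated over $\mathbb Z$, such that $\phi(E_s)\le q$ for all closed points $s$. Arapura [A1] proved that
$$H^j(X,\Omega^i_X\otimes E)=0\qquad\text{for } i+j>n+\phi(E).\tag{1.1}$$

### Previous results

For ample $E$ one has $\phi(E)<\operatorname{rk}E$ [A1]. Litt [Li] gave another proof, and Keeler [K1] proved $\phi(E)<n$ when $n>0$. For bundles that are not ample, the best general bound I know is the main theorem of [A2]: if $E_1,\dots,E_m$ are *arithmetically nef* of ranks $r_1,\dots,r_m$, then
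$$\phi(E_1\otimes\dots\otimes E_m)\le\sum_i(r_i-1)+\sum_i\alpha(E_i).\tag{1.2}$$
Arithmetically nef means nef on all closed fibres of some model. This is strictly stronger than nef, even for line bundles, by examples of Langer [Lan]; see also [K2].

Totaro [To] showed that, for a line bundle $L$, the condition $\alpha(L)\le q$ can be tested by finitely many cohomology groups. Ottem [Ot] showed that this condition alone does not imply Kodaira vanishing above degree $q$.

For semiample $L$, Sommese [So] showed that $\alpha(L)$ is the largest fibre dimension of the associated morphism. In that case $H^j(X,\Omega_X^i\otimes L)$ vanishes when $i+j-n$ exceeds the defect of semismallness of the morphism; see [EV] and [dCM]. For nef $L$, Wu [Wu] proved vanishing for $i+j>n+\max(0,\dim\mathbf B_+(L))$, where $\mathbf B_+$ is the augmented base locus. This range is empty unless $L$ is big.

### New results

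Let $L$ be a nef line bundle on a projective variety $P$, let $H$ be ample, and let $\pi:P\to X$ be a morphism. For a subvariety $Z\subset P$ put
$$\nu(Z)=\max\{j: L^j\cdot H^{\dim Z-j}\cdot Z>0\},$$
$$\delta(Z)=\dim Z-\nu(Z),\qquad e(Z)=\dim Z-\dim\pi(Z).$$
Thus $\nu(Z)$ is the numerical dimension of $L|_Z$. Define
$$\tau=\max_Z\,\bigl(e(Z)+\delta(Z)\bigr),\qquad \sigma=\max_Z\,\bigl(\dim Z+\delta(Z)\bigr).\tag{1.3}$$
Clearly $\sigma\le n+\tau$.

Given vector bundles $E_1,\dots,E_m$ of ranks $r_i\ge1$ on $X$, we apply these definitions to
$$P=\mathbb P(E_1)\times_X\dots\times_X\mathbb P(E_m),\qquad L=\mathcal O(1,\dots,1).\tag{1.4}$$
Put $E=E_1\otimes\dots\otimes E_m$. If all the $E_i$ are nef then $E$ is nef, and if $E$ is nef then $L$ is nef.

**Theorem A.** *If $E=E_1\otimes\dots\otimes E_m$ is nef, then*
$$\phi(E)\le\tau\le\sum_i(r_i-1)+\alpha(E).$$
*If each $E_i$ is nef, then*
$$\phi(E_1\otimes\dots\otimes E_m)\le\tau\le\sum_i(r_i-1)+\min_i\alpha(E_i).$$

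This improves (1.2) in three ways. The hypothesis involves no reduction modulo $p$. The sum of the amplitudes becomes their minimum. Finally, $\tau$ can be smaller than the right side of (1.2) even for a single globally generated bundle. For a single bundle, $\phi(E)=\tau$ occurs for every possible triple $(\operatorname{rk}E,\alpha(E),\tau)$; see Proposition 6.1.

**Theorem B.** *For every nef line bundle $L$ on $X$,*
$$\phi(L)=\alpha(L)=\max_{Z\subset X}\bigl(\dim Z-\nu(Z)\bigr).$$

This extends Sommese's description of $\alpha$ from semiample to nef line bundles. Since $\alpha(E)=\alpha(\mathcal O_{\mathbb P(E)}(1))$ [A2, Lemma 2.1], it also computes the amplitude of every nef vector bundle.

**Theorem C.** *If $E=E_1\otimes\dots\otimes E_m$ is nef, then $H^j(X,\Omega_X^i\otimes E)=0$ for $i+j>\sigma$. In particular, for a nef line bundle $L$,*
$$H^j(X,\Omega^i_X\otimes L)=0\qquad\text{for } i+j>\max_{Z\subset X}\bigl(2\dim Z-\nu(Z)\bigr).$$

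For a semiample line bundle, $\sigma-n$ is the defect of semismallness, so Theorem C extends the known semiample range to all nef line bundles. It contains Wu's theorem, because every $Z$ with $\delta(Z)>0$ lies in $\mathbf B_+(L)$.

### Method

We prove a vanishing theorem for the relative de Rham complex of $P/X$ twisted by $L^{-p}$. The use of a relative de Rham complex to bound $\phi$ is due to Litt [Li]. We argue one subvariety at a time, as in the coniveau spectral sequence [BO].

The main device is a local cohomology theory along a sequence of primes, in which only poles of order $o(p)$ are allowed. Such poles are small enough for the characteristic zero residue calculus to remain valid. They are also large enough to absorb the failure of $L$ to be nef modulo $p$. For earlier uses of poles of order less than $p$, and of sequences of primes, see [Ha] and [A3].

## 2. The relative de Rham complex

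In this section and the next, $\pi:P\to X$ is any smooth morphism of relative dimension $d$ between smooth projective varieties. We fix a nef line bundle $L$ on $P$ and a vector bundle $G$ on $X$, and define $\tau$ by (1.3).

Fix a model of these data over $S=\operatorname{Spec}A$. For a closed point $s$, write $p=p_s$ for the residue characteristic. We usually omit the subscript $s$ on sheaves and divisors. The bundle $L^{-p}\otimes\pi^*G$ on $P_s$ has an integrable connection relative to $X_s$. For this connection the sections $\ell^{-p}\otimes\pi^*g$ are horizontal, where $\ell$ is a local generator of $L$ and $g$ a local section of $G$.

**Theorem 2.1.** *For all closed points $s$ of a nonempty open subset of $S$,*
$$\mathbb H^j\bigl(P_s,\ \Omega^\bullet_{P/X}\otimes L^{-p}\otimes\pi^*G\bigr)=0\qquad\text{for } j<n+2d-\tau.$$

### Sequences of closed points

Suppose the theorem is false. Then the closed points where the vanishing fails are dense. Since $A$ is countable, we can choose a sequence of such points so that every nonempty open subset of $S$ contains all but finitely many terms. Until the end of §3, $s$ runs through this sequence, and "almost all" means all but finitely many terms. Note that $p_s\to\infty$.

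Until the end of §3 we also work over $K=\operatorname{Frac}A$. A subvariety $Z$ over $K$ has the same invariants $\dim,\nu,e$ as each component of $Z_k$, so $e(Z)+\delta(Z)\le\tau$. Any finite collection of varieties, coherent sheaves and morphisms over $K$ spreads out over a nonempty open subset of $S$. It therefore has reductions at almost all $s$, and two choices of model agree at almost all $s$.

Write $\prod'_s M_s=\prod_sM_s/\bigoplus_sM_s$. This functor is exact and ignores finitely many terms. It gives zero exactly when almost all $M_s$ are zero.

Call a sequence $a=(a_s)$ of positive integers *small* if $a_s/p_s\to0$. Small sequences form a directed set that contains the constants and is closed under addition.

Fix a finite affine cover $\mathfrak V$ of $P$. Suppose that on almost every $P_s$ we have a direct system $\mathcal F_s(a)$, $a\ge1$, of coherent sheaves or of uniformly bounded complexes of them. Using alternating Čech cochains, put
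$$\check C\{\mathcal F(a)\}=\varinjlim_{a\text{ small}}\ {\prod_s}'\ \check C\bigl(\mathfrak V_s,\mathcal F_s(a_s)\bigr).$$
By exactness,
$$H^j\bigl(\check C\{\mathcal F(a)\}\bigr)=\varinjlim_{a\text{ small}}\ {\prod_s}'\ \mathbb H^j\bigl(P_s,\mathcal F_s(a_s)\bigr).\tag{2.1}$$
We use the same notation for systems with two indices $a,b$, both ranging over small sequences.

### Cohomology with supports

Let $D$ be an effective divisor on $P$. The de Rham differential sends sections with poles bounded by $aD$ to sections with poles bounded by $(a+1)D$. Hence the complexes
$$\check C\{\Omega^i_{P/X}\otimes L^{-p}\otimes\pi^*G\,(aD)\},\qquad 0\le i\le d,$$
form a double complex. Let $C(D)$ be its total complex. For further effective divisors $D_1,\dots,D_t$, let $C(D;D_1,\dots,D_t)$ be the total complex of
$$C(D)\to\bigoplus_iC(D+D_i)\to\bigoplus_{i<i'}C(D+D_i+D_{i'})\to\dots\to C(D+D_1+\dots+D_t).$$
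The first term is in degree $0$, and the maps are alternating sums of inclusions. We say that $(D;D_1,\dots,D_t)$ *presents* the set
$$W=(D_1\cap\dots\cap D_t)\setminus D.$$

**Lemma 2.2.** *If $W$ is empty, then $C(D;D_1,\dots,D_t)$ is acyclic.*

*Proof.* Filter by Čech degree and form degree. It then suffices to prove acyclicity of
$$\varinjlim_{a,b}\ {\prod_s}'\ \Gamma\Bigl(V_s,\ \mathcal V_s(b_sD)\otimes\bigotimes_{i=1}^t[\mathcal O\to\mathcal O(a_sD_i)]\Bigr),$$
where $V$ is affine and the $\mathcal V_s$ are vector bundles. The cohomology of the Koszul complex inside is killed by the ideal $\sum_i\mathcal O(-a_sD_i)$.

By the Nullstellensatz, $\mathcal O(-ND)\subset\sum_i\mathcal O(-D_i)$ for some $N$. This inclusion persists for almost all $s$, and gives
$$\mathcal O(-Nta_sD)\subset\sum_i\mathcal O(-a_sD_i).$$
So the transition map from $(a,b)$ to $(a,b+Nta)$ is zero on cohomology. The sequence $b+Nta$ is small, so the limit is acyclic. ∎

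For any further effective divisor $D'$, the construction gives a long exact sequence
$$\cdots\to H^jC(D;D_\bullet,D')\to H^jC(D;D_\bullet)\to H^jC(D+D';D_\bullet)\to\cdots.\tag{2.2}$$
The three terms correspond to $W\cap D'$, $W$ and $W\setminus D'$. By Lemma 2.2, the cohomology is unchanged if we append to $D_\bullet$ a divisor containing $W$. It is also unchanged if we add to $D$ a divisor disjoint from $W$.

These operations take any two presentations $(D;D_\bullet)$ and $(D';D'_\bullet)$ of $W$ to the common presentation $(D+D';D_\bullet,D'_\bullet)$. So, up to isomorphism,
$$H^j_W:=H^jC(D;D_\bullet)$$
depends only on $W$. Every closed set has a presentation with $D=0$.

We prove the following in §3.

**Proposition 2.3.** *Let $Z\subset P$ be a subvariety and $T\subset P$ a closed set not containing $Z$. There is an effective divisor $D$, containing $T$ but not $Z$, such that*
$$H^j_{Z\setminus D}=0\qquad\text{for } j<n+2d-e(Z)-\delta(Z).$$

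*Proof of Theorem 2.1.* We show by Noetherian induction that $H^j_W=0$ for every closed $W$ and every $j<n+2d-\tau$. The empty set is covered by Lemma 2.2.

Otherwise, let $Z$ be a component of $W$ and $T$ the union of the other components. Take $D$ from Proposition 2.3. Then $W\setminus D=Z\setminus D$ and $W\cap D\subsetneq W$, so (2.2) completes the induction.

For $W=P$, the group $H^j_P=H^jC(0)$ is $\prod'_s$ of the groups in Theorem 2.1. Only finitely many degrees are involved, so those groups all vanish for almost all $s$. This contradicts the choice of the sequence. ∎

## 3. Proof of Proposition 2.3

Write $e,\nu,\delta$ for the invariants of $Z$. Put $c=\operatorname{codim}_PZ$ and $f=d-e$. Then
$$n+2d-e-\delta=c+f+\nu.$$
Steps 1–3 construct $D$ and a suitable resolution. Steps 4, 5 and 6 account for the summands $c$, $f$ and $\nu$ respectively. We sometimes write line bundles additively and omit pullbacks.

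### Step 1. Coordinates

Let $\eta$ be the generic point of $Z$ and let $\xi=\pi(\eta)$. The regular local rings $\mathcal O_{P_\xi,\eta}$ and $\mathcal O_{X,\xi}$ have dimensions $f$ and $c-f$. Choose the following elements of $\mathcal O_{P,\eta}$:

- $x_1,\dots,x_f$, lifting a regular system of parameters of $\mathcal O_{P_\xi,\eta}$;
- $x_{f+1},\dots,x_c$, the pullback of a regular system of parameters of $\mathcal O_{X,\xi}$;
- $y_1,\dots,y_e$, lifting a transcendence basis of $K(\eta)/K(\xi)$.

Then $x_1,\dots,x_c$ is a regular system of parameters of $\mathcal O_{P,\eta}$. As the characteristic is zero, $dx_1,\dots,dx_f,dy_1,\dots,dy_e$ is a basis of $\Omega^1_{P/X}$ at $\eta$. The dual basis consists of commuting vector fields $\partial_1,\dots,\partial_d$, and
$$\partial_i(x_{i'})=1\ \text{ if } i=i'\le f,\qquad \partial_i(x_{i'})=0\ \text{ otherwise}.\tag{3.1}$$

Choose an open neighbourhood $U_0$ of $\eta$ on which:

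- these functions are regular and the above differentials form a basis;
- the divisors $\{x_i=0\}$ are smooth and irreducible, have simple normal crossings, and intersect in $Z\cap U_0$;
- $\pi^*G$ has a basis pulled back from an open subset of $X$.

### Step 2. An auxiliary fibration

Take $\delta+1$ general sections of a very ample bundle $H$ on $P$. Their common zero scheme $\Lambda$ is smooth or empty, and meets $Z$ in dimension less than $\nu$. Let $P'$ be the blowup of $\Lambda$, let $g:P'\to\mathbb P^\delta$ be the resulting morphism, and let $Z'$ be the strict transform of $Z$.

The pushforward of the $\nu$-cycle class $(g^*\mathcal O(1))^\delta\cdot Z'$ agrees with $H^\delta\cdot Z$ on $Z\setminus\Lambda$. It therefore agrees with it on $Z$, and
$$L^\nu\cdot(g^*\mathcal O(1))^\delta\cdot Z'=L^\nu\cdot H^\delta\cdot Z>0.$$
Hence the nef bundle $M=L+g^*\mathcal O(1)$ is big on $Z'$.

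Fix an ample bundle $H'$ on $P'$. By Kodaira's lemma, $(m_0M-H')|_{Z'}$ has a nonzero section for some $m_0>0$. Let $J\subset\mathcal O_{P'}$ be the ideal of its zero scheme. The image of $V(J)$ in $P$ is a proper closed subset of $Z$.

### Step 3. The divisor $D$ and a resolution

Choose an effective divisor $D$ that does not contain $Z$ but contains $T$, $P\setminus U_0$, $\Lambda$ and the image of $V(J)$. Put $U=P\setminus D$.

We principalize $J$, and then take a log resolution that is an isomorphism over the simple normal crossing locus [Ko, Theorem 10.45]. This gives a smooth projective variety $\tilde P$ and a birational morphism $\mu:\tilde P\to P$, factoring through $P'$, with the following properties:

- $\mu$ is an isomorphism over $U$.
- $J\mathcal O_{\tilde P}=\mathcal O(-B_1)$ for an effective divisor $B_1$ supported in $\mu^{-1}(D)$.
- If $D_i$ is the closure in $\tilde P$ of $\{x_i=0\}\cap U$, then $\mu^{-1}(D)\cup D_1\cup\dots\cup D_c$ has simple normal crossings.

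The intersection $Y=D_1\cap\dots\cap D_c$ is smooth and has no component inside $\mu^{-1}(D)$. It is therefore the strict transform of $Z$. (If $c=0$, then $Y=\tilde P$.) By construction, $B_1|_Y\sim(m_0M-H')|_Y$.

There is an effective $\mathbb Q$-divisor $B_2$, exceptional over $P'$, such that $H'-B_2$ is ample on $\tilde P$. After adding to $B_2$ a sufficiently small positive multiple of $\mu^*D$, we may assume that its support is exactly $\mu^{-1}(D)$. Then $(m_0M-B_1-B_2)|_Y$ is ample.

Clearing denominators gives an integer $l_0>0$ and an effective divisor $B$ with support $\mu^{-1}(D)$ such that $(l_0M-B)|_Y$ is ample. Since $L$ is nef over $K$,
$$(lL-B)|_Y\ \text{ is ample relative to } g:Y\to\mathbb P^\delta\ \text{ for every } l\ge l_0.\tag{3.2}$$

The properties of the coordinates, the normal crossing condition, and the equality $R\mu_*\mathcal O_{\tilde P}=\mathcal O_P$ all persist for almost all $s$. On $\tilde P$ we form Čech complexes with a finite affine cover refining $\mu^{-1}\mathfrak V$.

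### Step 4. Reduction to polar parts

For commuting endomorphisms $\partial_1,\dots,\partial_d$ of a complex $R$, let $\operatorname{Kos}(\partial_1,\dots,\partial_d;R)$ denote the total Koszul complex, with Koszul degrees $0,\dots,d$.

Put $\bar D_i=\mu(D_i)$. Then $(D;\bar D_1,\dots,\bar D_c)$ presents $Z\setminus D$. The bases in Step 1 trivialize each $\Omega^i_{P/X}\otimes\pi^*G$ on $U$ by closed sections. These trivializations and their inverses have poles along $D$ of order bounded independently of $s$. Hence $C(D;\bar D_\bullet)$ is a sum of $\operatorname{rk}G$ copies of $\operatorname{Kos}(\partial_1,\dots,\partial_d;R)$, where
$$R=\check C\Bigl\{L^{-p}(bD)\otimes\bigotimes_{i=1}^c[\mathcal O\to\mathcal O(a\bar D_i)]\Bigr\}.$$
Here the $\partial_i$ act through the connection on $L^{-p}$.

Pullback by $\mu$ commutes with the $\partial_i$. It is a quasi-isomorphism on $R$, by (2.1) and the projection formula. The divisors $\mu^*D$ and $B$ have the same support, and $\mu^*\bar D_i-D_i$ is effective and supported in $B$. So, by cofinality in each term, we may replace $R$ by
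$$\tilde R=\check C\Bigl\{L^{-p}(bB)\otimes\bigotimes_{i=1}^c[\mathcal O\to\mathcal O(aD_i)]\Bigr\}.$$

For positive integers $u=(u_1,\dots,u_c)$ and $b$, define on $\tilde P_s$ the sheaf
$$Q(u;b)=L^{-p}(bB)\otimes\bigotimes_{i=1}^c\bigl(\mathcal O(u_iD_i)/\mathcal O\bigr).$$
Local equations of $D_1,\dots,D_c,B$ form a regular sequence wherever they vanish. Therefore the transition maps between the $Q(u;b)$ are injective, and the Koszul complex of sheaves defining $\tilde R$ has cohomology only in degree $c$.

For $0\le h\le f$ put
$$Q_h=\check C\{Q(\underbrace{1,\dots,1}_{h},a,\dots,a;\,b)\}.$$
Then $Q_0\supset Q_1\supset\dots\supset Q_f$. By (3.1), $Q_h$ is stable under $\partial_{h+1},\dots,\partial_d$. The projection $\tilde R\to Q_0[-c]$ is a quasi-isomorphism commuting with all the $\partial_i$. Thus
$$C(D;\bar D_\bullet)\simeq\operatorname{Kos}(\partial_1,\dots,\partial_d;Q_0)^{\oplus\operatorname{rk}G}[-c].\tag{3.3}$$

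### Step 5. Residues along the fibres

**Claim.** *For $1\le h\le f$, the operator $\partial_h$ is injective on $Q_{h-1}$, and $Q_{h-1}=Q_h\oplus\partial_hQ_{h-1}$.*

This is the usual reduction of pole order, but we must keep track of the poles along $B$. Write $x=x_h$ and $\partial=\partial_h$. They act on the union of the sheaves $Q(u;b)$, with $[\partial,x]=1$. Each of them raises the index $b$ by at most a constant $\kappa$ independent of $s$. Neither raises $u_i$ for $i\ne h$.

Let $w$ be a section of $Q(u;b)$ over an affine open set, and assume $u_h<p$.

Suppose $w\neq0$, and let $v$ be least with $x^vw=0$. Then $1\le v\le u_h<p$, so
$$x^v\partial w=-v\,x^{v-1}w\ne0.$$
In particular $x\partial w\neq0$. A small sequence $a$ satisfies $a_s<p_s$ for almost all $s$, and $x$ kills $Q_h$. It follows that $\partial$ is injective on $Q_{h-1}$ and that its image meets $Q_h$ only in zero.

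Next suppose $u_h=v+1\ge2$. Lift $w$ to a section of $L^{-p}(bB+\sum u_iD_i)$. In the expression
$$w+\tfrac1v\,\partial(xw)$$
the terms with a pole of order $v+1$ along $D_h$ cancel. So this expression lies in $Q(u';b+2\kappa)$, where $u'$ is $u$ with $u_h$ lowered by one.

Repeating this gives $w=\partial w'+w''$, where $w''$ has at most a simple pole along $D_h$, and both $w'$ and $w''$ lie in $Q(u;b+2\kappa u_h)$. If $a$ and $b$ are small, so is $b+2\kappa a$. Applying the decomposition to each component of a cochain, for almost all $s$, gives $Q_{h-1}=Q_h+\partial Q_{h-1}$. The claim follows.

By the claim, the inclusion $Q_h\subset Q_{h-1}$ induces a quasi-isomorphism
$$\operatorname{Kos}(\partial_{h+1},\dots,\partial_d;Q_h)[-1]\longrightarrow\operatorname{Kos}(\partial_h,\dots,\partial_d;Q_{h-1}).$$
Combining these with (3.3), we get
$$C(D;\bar D_\bullet)\simeq\operatorname{Kos}(\partial_{f+1},\dots,\partial_d;Q_f)^{\oplus\operatorname{rk}G}[-c-f].$$
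It remains to prove that $H^j(Q_f)=0$ for $j<\nu$.

### Step 6. Positivity

The sheaf $Q(u;b)$ has a finite filtration with quotients
$$L^{-p}\bigl(bB+\textstyle\sum v_iD_i\bigr)\big|_{Y_s},\qquad 1\le v_i\le u_i.$$
The scheme $Y_s$ is smooth and projective of pure dimension $\nu+\delta$. By Serre duality and (2.1), it therefore suffices to prove the following. Given small sequences $a$ and $b'$, there is a small sequence $b$ such that, for almost all $s$, we have $b_s\ge b'_s$ and
$$H^j\Bigl(Y_s,\ \omega_Y\otimes L^{p}\bigl(-b_sB-\textstyle\sum v_iD_i\bigr)\Bigr)=0\qquad(j>\delta,\ 1\le v_i\le a_s).\tag{3.4}$$

First fix an integer $l\ge l_0$. By (3.2), $A_0=(lL-B)|_Y$ is $g$-ample. Choose $\gamma>0$ so that $A_i=\gamma A_0-D_i|_Y$ is $g$-ample for $1\le i\le c$. Spread out over a nonempty affine open $S'\subset S$ so that $Y$ is smooth over $S'$ and the $A_i$ are ample relative to $\mathbb P^\delta_{S'}$.

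Apply Serre vanishing to the symmetric powers of the relatively ample bundle $A_0\oplus\dots\oplus A_c$. This gives $N_0$ such that the sheaves
$$\omega_{Y/S'}\otimes L^\rho\otimes A_0^{w_0}\otimes\dots\otimes A_c^{w_c}\qquad\bigl(0\le\rho<l,\ w_i\ge0,\ \textstyle\sum w_i\ge N_0\bigr)$$
have no higher direct images on $\mathbb P^\delta_{S'}$. They therefore have no cohomology above degree $\delta$. They are flat over $S'$, so by cohomology and base change the same holds on every fibre.

Write $p=l\beta+\rho$ with $0\le\rho<l$. On $Y_s$ we have
$$pL-\beta B-\sum v_iD_i=\rho L+\Bigl(\beta-\gamma\sum v_i\Bigr)A_0+\sum v_iA_i.$$
Since $a$ and $b'$ are small, $\beta-\gamma ca_s\ge N_0$ and $\beta\ge b'_s$ for almost all $s$. Thus, for each fixed $l\ge l_0$, the choice $b_s=\lfloor p_s/l\rfloor$ satisfies (3.4) and $b_s\ge b'_s$ for almost all $s$.

Each $l$ excludes only finitely many $s$. So we can choose integers $l_s\to\infty$ so slowly that $b_s=\lfloor p_s/l_s\rfloor$ still has both properties for almost all $s$. This sequence $b$ is small. This proves Proposition 2.3, and with it Theorem 2.1. ∎

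## 4. The bound $\phi(E)\le\tau$ and Theorem C

We return to the setting (1.4), with $E$ nef and $d=\sum(r_i-1)$. In any characteristic, $H^j(\mathbb P^{r-1},\Omega^i(1))=0$ unless $i=j=0$. By the Künneth formula and relative duality,
$$R\pi_*(\Omega^i_{P/X}\otimes L)=\begin{cases}E&i=0,\\0&i\neq0,\end{cases}\qquad R\pi_*(\Omega^i_{P/X}\otimes L^{-1})=\begin{cases}E^\vee[-d]&i=d,\\0&i\ne d.\end{cases}\tag{4.1}$$

The next lemma is a form of [A2, Theorem 5.4], and the proof is Arapura's.

**Lemma 4.1.** *There are line bundles $G_0,\dots,G_{2n}$ on $X$ with the following property, for all closed points $s$ of a suitable model. If $V$ is a vector bundle on $X_s$ and $H^j(X_s,V\otimes G_l)=0$ for all $j>q\ge0$ and all $l$, then $\phi(V)\le q$.*

*Proof.* Let $H$ be ample on $X$. Choose an exact sequence $\mathcal R_{2n}\to\dots\to\mathcal R_0\to\mathcal O_\Delta\to0$ on $X\times X$, where $\mathcal R_l$ is a sum of copies of $H^{-m_l}\boxtimes H^{-m_l}$. Tensor it with $H^{-t}\boxtimes H^t$ for some $t>\max m_l$. This does not change $\mathcal O_\Delta$, and $\mathcal R_l$ becomes a sum of copies of $G_l\boxtimes H_l$ with $H_l$ ample. Choose a model on whose fibres exactness and ampleness persist.

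Let $F^N:X_s\to X'_s$ be the $N$-fold relative Frobenius. It is flat. The residue field is perfect, so $X'_s\cong X_s$ as schemes, and we transport the resolution and $V$ accordingly.

Pull the resolution back by $1\times F^N$ and tensor with $V\boxtimes\mathcal F$, where $\mathcal F$ is any vector bundle on $X_s$. We obtain a partial left resolution of $V^{(p^N)}\otimes\mathcal F$, viewed as a sheaf on the graph of $F^N$. Its terms are sums of copies of
$$(V\otimes G_l)\boxtimes(\mathcal F\otimes H_l^{p^N}).$$
For $N\gg0$ the second factor has no higher cohomology, so these terms have no cohomology above degree $q$. Since $X'_s\times X_s$ has dimension $2n$, the same is true of $V^{(p^N)}\otimes\mathcal F$. ∎

**Proposition 4.2.** $\phi(E)\le\tau$.

*Proof.* Let $F:P_s\to P_s^{(p)}$ be the Frobenius relative to $X_s$. Its target is the fibre product of the $\mathbb P(E_i^{(p)})$, and the bundle $L'=\mathcal O(1,\dots,1)$ on it satisfies $F^*L'=L^p$. By the Cartier isomorphism [Ka, Theorem 7.2],
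$$\mathcal H^i\bigl(F_*(\Omega^\bullet_{P/X}\otimes L^{-p}\otimes \pi^*G)\bigr)\cong\Omega^i_{P^{(p)}/X}\otimes L'^{-1}\otimes G.$$
Applying (4.1) to the bundles $E_i^{(p)}$ gives
$$\mathbb H^j\bigl(P_s,\Omega^\bullet_{P/X}\otimes L^{-p}\otimes\pi^*G\bigr)\cong H^{j-2d}\bigl(X_s,(E^{(p)})^\vee\otimes G\bigr).$$

Take $G=\bigoplus_l\omega_X\otimes G_l^{-1}$. By Theorem 2.1 and Serre duality, after shrinking $S$ we have
$$H^j(X_s,E^{(p)}\otimes G_l)=0$$
for all $j>\tau$, all $l$, and all closed points $s$. Lemma 4.1 now gives $\phi(E_s)=\phi(E_s^{(p)})\le\tau$. ∎

*Proof of Theorem C.* Apply Theorem 2.1 to $P\to\operatorname{Spec}k$. For this morphism $e(Z)=\dim Z$, so its invariant $\tau$ is our $\sigma$. After shrinking $S$,
$$\mathbb H^j(P_s,\Omega_P^\bullet\otimes L^{-p})=0\qquad\text{for } j<2\dim P-\sigma.$$
We may also assume that $S$ is smooth over $\mathbb Z$ and that $p>\dim P$. Then $P_s$ lifts to $W_2(k(s))$, so the Frobenius pushforward of its de Rham complex is quasi-isomorphic to $\bigoplus_i\Omega^i[-i]$ [DI]. Hence
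$$H^j(P_s,\Omega^i_P\otimes L^{-1})=0\qquad\text{for } i+j<2\dim P-\sigma.$$
By semicontinuity and Serre duality, $H^j(P,\Omega^i_P\otimes L)=0$ for $i+j>\sigma$.

Finally, $\Omega_P^i$ has a filtration with quotients $\pi^*\Omega_X^a\otimes\Omega^{i-a}_{P/X}$. So (4.1) gives Le Potier's isomorphism $H^j(P,\Omega_P^i\otimes L)\cong H^j(X,\Omega_X^i\otimes E)$. ∎

## 5. Amplitude and numerical dimension

**Lemma 5.1.** *If $L$ is a nef line bundle on a projective variety, then $\delta(Z)\le\alpha(L)$ for every subvariety $Z$.*

*Proof.* Put $z=\dim Z$, $\nu=\nu(Z)$ and $q=\alpha(L)$. Let $H=\mathcal O(1)$ be very ample.

Let $W\subset Z$ be a subvariety of dimension $j>\nu$. It is a component of a proper intersection of $Z$ with $z-j$ hypersurfaces. Since $L$ is nef and $L^j\cdot H^{z-j}\cdot Z=0$, we get $L^j\cdot W=0$. By Riemann–Roch [Fu, §18.3], the polynomial $N\mapsto\chi(\mathcal F\otimes L^N)$ therefore has degree at most $\nu$, for every coherent $\mathcal F$ on $Z$.

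Let $Z=Z_0\supset Z_1\supset\dots\supset Z_{z+1}=\emptyset$ be successive general hyperplane sections. By Fujita vanishing [Laz, Theorem 1.4.35], there is $b$ such that $H^j(Z_t,L^N(b))=0$ for all $j>0$, $N\ge0$ and $t$. Hence there is $C$ with $h^0(Z_t,L^N(b))\le CN^\nu$ for all $N\ge1$ and all $t$.

For $a\ge0$ and $j>0$, the restriction sequences give
$$h^0(Z_t,L^N(b-a))\le h^0(Z_t,L^N(b)),\qquad h^j(Z_t,L^N(b-a))\le\sum_{v=0}^{a-1}h^{j-1}(Z_{t+1},L^N(b-v)).$$
By induction on $j$, we obtain $h^j(Z_t,L^N(b-a))\le C(a+1)^jN^\nu$.

For fixed $a$ and $N\gg0$, the cohomology of $L^N(b-a)|_Z$ vanishes above degree $q$. Therefore
$$|\chi(Z,L^N(b-a))|\le(q+1)\,C\,(a+1)^qN^\nu\qquad(N\gg0).$$
So the coefficient of $N^\nu$ in this Euler characteristic is $O(a^q)$. That coefficient is a polynomial in $a$ with nonzero leading term
$$\frac{L^\nu\cdot H^{z-\nu}\cdot Z}{\nu!\,(z-\nu)!}\,(-a)^{z-\nu}.$$
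Hence $z-\nu\le q$. ∎

*Proof of Theorem A.* Proposition 4.2 gives $\phi(E)\le\tau$. Every $Z\subset P$ has $e(Z)\le\sum(r_i-1)$, so it remains to bound $\delta(Z)$.

The Segre embedding $P\subset\mathbb P(E)$ pulls $\mathcal O(1)$ back to $L$. By Lemma 5.1, $\delta(Z)\le\alpha(\mathcal O_{\mathbb P(E)}(1))=\alpha(E)$.

Now suppose every $E_i$ is nef, and fix $i$. Let $\rho:P\to\mathbb P(E_i)$ be the projection and let $L_i=\mathcal O_{\mathbb P(E_i)}(1)$. Then $L=\rho^*L_i+M$, where $M$ is nef and is ample on the fibres of $\rho$. Let $\nu_i,\delta_i$ be the invariants of $\rho(Z)$ with respect to $L_i$. Let $\Phi$ be a general fibre of $Z\to\rho(Z)$, of dimension $t$. For $H$ ample on $\mathbb P(E_i)$,
$$L^{\nu_i+t}\cdot(\rho^*H)^{\delta_i}\cdot Z\ \ge\ \bigl(L_i^{\nu_i}\cdot H^{\delta_i}\cdot\rho(Z)\bigr)\,(M^t\cdot\Phi)>0.$$
The left side stays positive when an ample class is added to $\rho^*H$, so $\nu(Z)\ge\nu_i+t$. Thus $\delta(Z)\le\delta_i$, and $\delta_i\le\alpha(E_i)$ by Lemma 5.1. ∎

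*Proof of Theorem B.* Theorem A with $m=1$ and $E=L$ gives $\phi(L)\le\max_Z\delta(Z)\le\alpha(L)$.

For the reverse inequality we use Totaro's theorem [To, §6]. It provides a finite set of line bundles $G$ on $X$ such that $\alpha(L)\le q$ whenever, for some $N>0$, we have $H^j(X,L^N\otimes G)=0$ for all $j>q$ and all $G$ in the set.

Take $q=\phi(L)$. These groups vanish on a closed fibre of a model when $N$ is a large power of $p$. By semicontinuity they vanish on $X$. Hence $\alpha(L)\le\phi(L)$. ∎

## 6. Sharpness

For a single nef bundle $E$ of rank $r$, Theorem B applied on $\mathbb P(E)$ shows that
$$\max(r-1,\alpha(E))\le\tau\le r-1+\alpha(E).$$
The equality $\phi(E)=\tau$ does not always hold: a sum of ample line bundles has $\phi=0$ and $\tau=r-1$. However, no better bound in terms of $r$, $\alpha$ and $\tau$ is possible.

**Proposition 6.1.** *Let $r\ge1$, $q\ge0$ and $\max(r-1,q)\le t\le r-1+q$. There is a globally generated bundle $E$ of rank $r$ on a smooth projective variety with $\alpha(E)=q$ and $\phi(E)=\tau=t$.*

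*Proof.* Put $u=t-q$, so that $0\le u\le r-1$. Let $T$ be the tangent bundle of $\mathbb P^{u+1}$, and take
$$X=\mathbb P^{u+1}\times\mathbb P^q,\qquad E=\mathrm{pr}_1^*T\oplus\mathcal O(1,1)^{\oplus(r-1-u)}.$$
Let $P_0=\mathbb P(T)\times\mathbb P^q\subset\mathbb P(E)$.

A curve on which $L$ has degree zero is not contracted by $\pi$. So every map $\pi^*\mathcal O(1,1)\to L$ vanishes on it, and the curve lies in $P_0$. Since $L$ is globally generated, it follows that $\delta(Z)=0$ for $Z\not\subset P_0$.

On $P_0$, the bundle $L$ is pulled back from an ample bundle on $\mathbb P(T)$. So every $Z\subset P_0$ has $\delta(Z)\le q$ and $e(Z)\le u$, with equality for $Z=P_0$. Thus $\alpha(E)=q$ and $\tau=\max(r-1,u+q)=t$.

Finally, $H^t(X,\omega_X\otimes E)$ contains
$$H^u(\mathbb P^{u+1},\omega\otimes T)\otimes H^q(\mathbb P^q,\omega)\ne0.$$
So $\phi(E)\ge t$ by (1.1), and Theorem A gives equality. ∎

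Nefness cannot be dropped from Theorem A, as Ottem's example [Ot] shows. Let $X\subset\mathbb P^2\times\mathbb P^2$ be the flag threefold and $L=\mathcal O(2,-1)$. By Bott's theorem, for fixed $b$ and $N\gg0$, the bundle $L^N(b,b)$ has cohomology exactly in degree $1$. So $\alpha(L)=1$. But $\omega_X\otimes L=\mathcal O(0,-3)$ has nonzero $H^2$, so $\phi(L)\ge2$ by (1.1).
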